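\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage{parskip}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\PSp}{\operatorname{PSp}}

\title[Large product-free sets in finite groups]{Large product-free sets in finite groups other than the Suzuki and small Ree groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every finite group of order $n>1$, other than the Suzuki groups and the small Ree groups, contains a product-free set of size at least $cn^{5/6}$. If $\PSL_2(q)$ and $\SL_2(q)$ are also excluded, the exponent can be raised to $11/13$. For both classes of groups, the theorem of Kedlaya (1997) gives the exponent $21/26$. The proof rests on two constructions, one from generalized polygons and one from an identity for triangles in a Hermitian space. For the excluded groups we obtain no improvement.
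\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group of order $n>1$. A set $A\subset G$ is \emph{product-free} if the equation $ab=c$ has no solution with $a,b,c\in A$, where $a=b$ is allowed. Let $\alpha(G)$ be the largest size of such a set, and let
\[\beta(G):=\frac{\alpha(G)}{n}\]
be its density. We write $m(G)$ for the least index of a proper subgroup of $G$.

Throughout, $q$ is a prime power. We write $X\ll Y$ or $Y\gg X$ if $X\le CY$ for an absolute constant $C$, and $X\sim Y$ if both $X\ll Y$ and $Y\ll X$ hold.

The preimage of a product-free set under a homomorphism is product-free. Hence
\begin{equation}\label{quot}
\beta(G)\ge \beta(G/N)
\end{equation}
for every proper normal subgroup $N$ of $G$. Also $\alpha(G)\ge1$, so finitely many groups can always be ignored in the lower bounds below.

The problem of estimating $\alpha(G)$ for arbitrary finite groups was raised by Babai and S\'os \cite{BS} in 1985. They observed that a nontrivial coset of a subgroup is product-free, which gives $\beta(G)\ge m(G)^{-1}$. Kedlaya \cite{Ked} halved the exponent.

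\begin{theorem}[\cite{Ked}]\label{thm:ked}
For every nontrivial finite group $G$, we have
\[\beta(G)\gg m(G)^{-1/2}.\]
\end{theorem}

By the classification of finite simple groups, every nonabelian simple group $S$ satisfies
\begin{equation}\label{37}
m(S)\ll |S|^{3/7}.
\end{equation}
From this Kedlaya deduced that every group of order $n>1$ satisfies
\begin{equation}\label{1114}
\alpha(G)\gg n^{11/14}.
\end{equation}
An account of these results is given in \cite[Section 3]{Ked2}.

In the other direction, Gowers \cite{Gow} proved that $\alpha(G)\ll n^{8/9}$ for $G=\PSL_2(q)$, for which Theorem \ref{thm:ked} gives $\alpha(G)\gg n^{5/6}$. For the alternating groups, Theorem \ref{thm:ked} has the right order of magnitude. This was shown by Eberhard \cite{Eb} up to logarithmic factors, and by Keevash, Lifshitz, and Minzer \cite{KLM} in full. The question of which finite groups have the smallest value of $\alpha(G)$ in terms of $n$ appears in Green's list of open problems \cite{Gr}.

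There are seven infinite families of simple groups for which Theorem \ref{thm:ked} gives an exponent smaller than $11/13$. They are listed in the following table. The second and third columns give orders of magnitude, and the last two give exponents $\eta$ with $\alpha(S)\gg|S|^\eta$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c}
S & |S| & m(S) & \text{Theorem \ref{thm:ked}} & \text{this paper}\\ \hline
{}^2G_2(q) & q^{7} & q^{3} & 11/14 & -\\
{}^2B_2(q) & q^{5} & q^{2} & 4/5 & -\\
{}^2F_4(q) & q^{26} & q^{10} & 21/26 & 11/13\\
\PSU_3(q) & q^{8} & q^{3} & 13/16 & 7/8\\
G_2(q) & q^{14} & q^{5} & 23/28 & 6/7\\
\PSL_2(q) & q^{3} & q & 5/6 & -\\
{}^3D_4(q) & q^{28} & q^{9} & 47/56 & 6/7
\end{array}
\]
As far as we know, the fourth column contains the best published lower bounds for these families. We gain a power of $q$ in four of them.

\begin{theorem}\label{thm:families}
The following estimates hold.
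\begin{enumerate}
\item For $q\ge3$, we have $\beta(\PSU_3(q))\ge \dfrac1{12q}$.
\item For all $q$, we have $\beta(G_2(q))\ge\dfrac1{3q^2}$ and $\beta({}^3D_4(q))\ge\dfrac1{3q^4}$.
\item For $q=2^{2k+1}$, we have $\beta({}^2F_4(q))\ge\dfrac1{8q^4}$.
\end{enumerate}
\end{theorem}

This leads to our main result, which concerns arbitrary finite groups.

\begin{theorem}\label{thm:main}
Let $G$ be a finite group of order $n>1$ which is neither a Suzuki group ${}^2B_2(q)$ nor a small Ree group ${}^2G_2(q)$.
\begin{enumerate}
\item We have
\[\alpha(G)\gg n^{5/6}.\]
\item If, in addition, $G$ is not isomorphic to $\PSL_2(q)$ or $\SL_2(q)$ for any $q$, then
\[\alpha(G)\gg n^{11/13}.\]
\end{enumerate}
\end{theorem}

For either class of groups, Theorem \ref{thm:ked} gives no more than the exponent $21/26$, because of the family ${}^2F_4(q)$. Like \eqref{1114}, Theorem \ref{thm:main} depends on the classification of finite simple groups. Theorem \ref{thm:families} does not.

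Theorem \ref{thm:main} falls short of a solution of the Babai--S\'os problem. We have not been able to treat the Suzuki and small Ree groups, so the exponent in \eqref{1114} is not improved if no exceptions are allowed. We also prove no new upper bound.

\section{A theorem on generalized polygons}

Let $d\ge3$ and $s,t\ge2$. A \emph{generalized $d$-gon of order $(s,t)$} is a finite system of points and lines with the following properties. Every line has $s+1$ points, every point is on $t+1$ lines, and the bipartite incidence graph has diameter $d$ and girth $2d$. A \emph{flag} is an incident point-line pair. The number $f$ of flags is
\begin{equation}\label{flags}
f=\begin{cases}
(1+s)(1+t)(1+st+s^2t^2) & \text{if } d=6,\\
(1+s)(1+t)(1+st)(1+s^2t^2) & \text{if } d=8.
\end{cases}
\end{equation}
A group acts \emph{flag-transitively} if it permutes the points, permutes the lines, preserves incidence, and is transitive on flags. We refer to \cite[Chapters 1, 2, and 4]{VM} for \eqref{flags} and for the next two examples, which are due to Tits.

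\begin{example}\label{ex:hex}
The group $G_2(q)$ acts flag-transitively on a generalized hexagon of order $(q,q)$. The group ${}^3D_4(q)$ acts flag-transitively on a generalized hexagon of order $(q^3,q)$.
\end{example}

\begin{example}\label{ex:oct}
For $q=2^{2k+1}$, the group ${}^2F_4(q)$ acts flag-transitively on a generalized octagon of order $(q,q^2)$.
\end{example}

Theorem \ref{thm:ked} sees only the number of points in such an action. The following theorem also uses the girth of the incidence graph.

\begin{theorem}\label{thm:polygon}
Let a finite group $G$ act flag-transitively on a generalized $d$-gon of order $(s,t)$.
\begin{enumerate}
\item If $d=6$, then $\beta(G)\ge\dfrac1{3st}$.
\item If $d=8$, then $\beta(G)\ge\dfrac1{8s^2t}$.
\end{enumerate}
\end{theorem}

Applied to Examples \ref{ex:hex} and \ref{ex:oct}, this gives parts (2) and (3) of Theorem \ref{thm:families}.

\section{Proof of Theorem \ref{thm:polygon}}

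A walk $(v_0,v_1,\ldots,v_k)$ in a graph is called \emph{reduced} if $v_{i-1}\ne v_{i+1}$ for $0<i<k$. Its length is $k$.

\begin{lemma}\label{lem:walk}
Suppose that a graph contains two different reduced walks from $u$ to $v$, of lengths $a$ and $b$. Then its girth is at most $a+b$.
\end{lemma}

\begin{proof}
The union of the two walks is a subgraph with at most $a+b$ edges. In a forest there is at most one reduced walk from one given vertex to another. Hence this subgraph contains a cycle.
\end{proof}

In both constructions, membership of $g$ in our set will mean that a short reduced walk joins a fixed point $p$ to $gp$. We arrange that the walks for $g$ and $h$ can be concatenated without backtracking. For octagons this is done by splitting the lines through $p$ into two classes. A similar splitting is a familiar way of destroying degenerate cliques in Ramsey constructions, see for instance \cite{MV}.

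\begin{proof}[Proof of Theorem \ref{thm:polygon}]
All walks are taken in the incidence graph. By flag-transitivity, exactly $|G|/f$ elements of $G$ carry one given flag to another.

{\bf Case 1:} Assume that $d=6$. Fix a flag $(p,\ell)$. Let $A$ be the set of all $g\in G$ for which there is a reduced walk of the form
\[(\ell,\;p,\;u_g,\;v_g,\;g\ell,\;gp).\]

We first show that $A$ is product-free. Suppose that $g,h,gh\in A$. Applying $g$ to the walk for $h$, we obtain the reduced walk
\[(g\ell,\;gp,\;gu_h,\;gv_h,\;gh\ell,\;ghp).\]
Its first step is the last step of the walk for $g$. Therefore
\[(p,\;u_g,\;v_g,\;g\ell,\;gp,\;gu_h,\;gv_h,\;gh\ell)\]
is a reduced walk of length $7$ from $p$ to $gh\ell$. Since $gh\in A$, there is also the reduced walk $(p,u_{gh},v_{gh},gh\ell)$ of length $3$. By Lemma \ref{lem:walk} the girth is at most $10$. This is a contradiction, because the girth is $12$.

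We now count the elements of $A$. There are $t\cdot s\cdot t\cdot s$ reduced walks of length $5$ that begin with $(\ell,p)$. By Lemma \ref{lem:walk} they end at distinct points, so their last steps are $s^2t^2$ distinct flags. Thus
\[\frac{|A|}{|G|}=\frac{s^2t^2}{(1+s)(1+t)(1+st+s^2t^2)}.\]
Since $s,t\ge2$, the denominator is at most $\frac94\cdot\frac{21}{16}\,s^3t^3<3s^3t^3$. This proves (1).

{\bf Case 2:} Assume that $d=8$. Fix a point $p$, and divide the $t+1$ lines through $p$ into two disjoint sets $R$ and $B$ whose sizes differ by at most one. Then
\begin{equation}\label{RB}
|R||B|\ge\frac{(t+1)^2-1}{4}\ge\frac{t(t+1)}4.
\end{equation}
Let $A$ be the set of all $g\in G$ for which there is a reduced walk
\[(p,\;u_g,\;v_g,\;w_g,\;gp)\qquad\text{with } u_g\in R \text{ and } w_g\in gB.\]

Suppose that $g,h,gh\in A$. Since $w_g\in gB$ and $gu_h\in gR$, we have $w_g\ne gu_h$. Hence
\[(p,\;u_g,\;v_g,\;w_g,\;gp,\;gu_h,\;gv_h,\;gw_h,\;ghp)\]
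is a reduced walk of length $8$. The walk for $gh$ has the same ends and has length $4$. By Lemma \ref{lem:walk} the girth is at most $12$, whereas it equals $16$. So $A$ is product-free.

There are $|R|s^2t$ reduced walks $(p,u,v,w,p')$ with $u\in R$. For each such walk and each $b\in B$, there are $|G|/f$ elements $g$ with $gp=p'$ and $gb=w$, and all of them lie in $A$. No element is obtained twice. Indeed, by Lemma \ref{lem:walk} the point $gp$ determines the walk, and then $b=g^{-1}w$. By \eqref{flags} and \eqref{RB},
\[\frac{|A|}{|G|}=\frac{|R||B|s^2t}{f}\ge\frac{s^2t^2}{4(1+s)(1+st)(1+s^2t^2)}.\]
Finally,
\[(1+s)(1+st)(1+s^2t^2)\le\frac32\cdot\frac54\cdot\frac{17}{16}\,s^4t^3<2s^4t^3,\]
and (2) follows.
\end{proof}

\section{A bound for unitary groups}

In this section, we prove part (1) of Theorem \ref{thm:families}. We find a subset of $\SU_3(q)$ of density about $1/q$ on which every solution of $ab=c$ satisfies one of two relations in the cyclic group $\mathbb F_{q^2}^*$. These relations can then be excluded at the cost of a constant factor.

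Let $V=\mathbb F_{q^2}^3$, with the Hermitian form
\[\langle x,y\rangle=x_1y_1^q+x_2y_2^q+x_3y_3^q,\]
and let $U=\{\theta\in\mathbb F_{q^2}\colon\theta^{q+1}=1\}$. We call $x\in V$ a \emph{unit vector} if $\langle x,x\rangle=1$. An ordered pair $(x,y)$ of linearly independent unit vectors is called \emph{tangent} if
\[\theta(x,y):=\langle y,x\rangle\in U.\]
Geometrically, this says that the line through $x$ and $y$ is tangent to the Hermitian curve.

For a tangent pair with $\theta=\theta(x,y)$, the vector $\nu=\theta^{-1}y-x$ is nonzero and satisfies
\[\langle\nu,x\rangle=1-1=0,\qquad\langle\nu,y\rangle=\theta^{-1}-\theta^q=0.\]
So the linear forms $z\mapsto\langle z,\nu\rangle$ and $z\mapsto\det(x,y,z)$ are both nonzero, and both vanish on the plane spanned by $x$ and $y$. Hence there is a unique $\kappa(x,y)\in\mathbb F_{q^2}^*$ with $\det(x,y,z)=\kappa(x,y)\langle z,\nu\rangle$ for all $z$. Since $\theta^{-q}=\theta$, this reads
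\begin{equation}\label{kappa}
\det(x,y,z)=\kappa(x,y)\big(\theta(x,y)\langle z,y\rangle-\langle z,x\rangle\big)\qquad\text{for all } z\in V.
\end{equation}
Both $\theta$ and $\kappa$ are invariant under $\SU_3(q)$.

\begin{lemma}\label{lem:triangle}
Suppose that $(x,y)$, $(y,z)$, and $(x,z)$ are tangent pairs. Then
\[\theta(x,z)=\theta(x,y)\theta(y,z)\qquad\text{or}\qquad\kappa(x,z)=\kappa(x,y)\theta(y,z).\]
\end{lemma}

\begin{proof}
Put $\theta_1=\theta(x,y)$, $\theta_2=\theta(y,z)$, and $\theta_3=\theta(x,z)$. Note that $\langle y,z\rangle=\theta_2^q=\theta_2^{-1}$. Applying \eqref{kappa} to the pairs $(x,y)$ and $(x,z)$, we get
\begin{align*}
\det(x,y,z)&=\kappa(x,y)(\theta_1\theta_2-\theta_3),\\
\det(x,z,y)&=\kappa(x,z)(\theta_3\theta_2^{-1}-\theta_1)=-\kappa(x,z)\theta_2^{-1}(\theta_1\theta_2-\theta_3).
\end{align*}
The two determinants add up to zero. Hence
\[\big(\kappa(x,y)-\kappa(x,z)\theta_2^{-1}\big)(\theta_1\theta_2-\theta_3)=0.\qedhere\]
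\end{proof}

We also use the middle third $J:=(1/3,2/3]\subset\mathbb R/\mathbb Z$, as in the classical argument of Erd\H{o}s \cite{Er} for sum-free sets.

\begin{lemma}\label{lem:third}
The sets $J+J$ and $J$ are disjoint. Moreover, $J$ contains at least a quarter of the elements of every nontrivial finite subgroup of $\mathbb R/\mathbb Z$.
\end{lemma}

\begin{proof}
The first claim holds because $J+J$ is the image of $(2/3,4/3]$. The subgroup of order $M\ge2$ has $\lfloor2M/3\rfloor-\lfloor M/3\rfloor$ elements in $J$. For $M=3k$, $3k+1$, and $3k+2$, this number is $k$, $k$, and $k+1$ respectively. In each case it is at least $M/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:families}(1)]
Let $G=\SU_3(q)$ and $e=(1,0,0)$. Define
\[D:=\{g\in G\colon (e,ge)\text{ is a tangent pair}\}.\]
For $g\in D$, write $\theta(g)=\theta(e,ge)$ and $\kappa(g)=\kappa(e,ge)$.

We begin by computing the density of $D$. There are $q^2(q^3+1)$ unit vectors, and $G$ is transitive on them. The vectors $y$ for which $(e,y)$ is tangent are exactly
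\[y=\theta\cdot(1,a,b)\qquad\text{with } \theta\in U \text{ and } a^{q+1}=-b^{q+1}\ne0.\]
There are $q+1$ choices of $\theta$ and $(q+1)(q^2-1)$ choices of $(a,b)$. Thus
\begin{equation}\label{densD}
\frac{|D|}{|G|}=\frac{(q+1)^2(q^2-1)}{q^2(q^3+1)}=\frac{(q+1)(q^2-1)}{q^2(q^2-q+1)}\ge\frac1q,
\end{equation}
and $\theta(g)$ takes every value in $U$ equally often on $D$.

Let $\gamma$ be a generator of $\mathbb F_{q^2}^*$, and define a homomorphism $\phi\colon\mathbb F_{q^2}^*\to\mathbb R/\mathbb Z$ by
\[\phi(\gamma^k):=\frac{3k}{q^2-1}.\]
It vanishes on the cube roots of unity. The group $\phi(U)$ is generated by $3/(q+1)$, so it is nontrivial for $q\ge3$. For $j=0,1,2$, put
\[A_j:=\Big\{g\in D\colon\phi(\theta(g))\in J,\ \ \phi(\kappa(g))\in\big[\tfrac j3,\tfrac{j+1}3\big)\Big\}.\]
By Lemma \ref{lem:third}, these three sets together contain at least a quarter of $D$. By \eqref{densD}, one of them, which we call $A$, has density at least $1/(12q)$ in $G$.

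Suppose that $g,h,gh\in A$. We apply Lemma \ref{lem:triangle} with $x=e$, $y=ge$, and $z=ghe$. The pair $(y,z)$ is the image of $(e,he)$ under $g$, so it is tangent and $\theta(y,z)=\theta(h)$. There are two possibilities.

{\bf Case 1:} If $\theta(gh)=\theta(g)\theta(h)$, then $\phi(\theta(gh))$ lies in both $J$ and $J+J$. This contradicts Lemma \ref{lem:third}.

{\bf Case 2:} If $\kappa(gh)=\kappa(g)\theta(h)$, then
\[\phi(\theta(h))=\phi(\kappa(gh))-\phi(\kappa(g))\in(-1/3,1/3).\]
This contradicts $\phi(\theta(h))\in J$.

Hence $A$ is product-free in $G$.

It remains to pass to $\PSU_3(q)$. The centre of $G$ consists of the scalars $\omega\in U$ with $\omega^3=1$. For such $\omega$ and $g\in D$, we have $\omega g\in D$ and $\theta(\omega g)=\omega\theta(g)$. The vector $\nu$ is unchanged when $g$ is replaced by $\omega g$, so $\kappa(\omega g)=\omega\kappa(g)$. Since $\phi(\omega)=0$, the set $A$ is a union of cosets of the centre. Its image in $\PSU_3(q)$ is therefore product-free and has the same density.
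\end{proof}

\section{Arbitrary finite groups (Theorem \ref{thm:main})}

We first treat simple groups.

\begin{lemma}\label{lem:simple}
Let $S$ be a nonabelian finite simple group which is not isomorphic to $\PSL_2(q)$, ${}^2B_2(q)$, or ${}^2G_2(q)$ for any $q$. Then
\[\beta(S)\gg|S|^{-2/13}.\]
\end{lemma}

\begin{proof}
We go through the classification. The sporadic groups and the Tits group may be ignored.

The groups $\PSU_3(q)$, $G_2(q)$, ${}^3D_4(q)$, and ${}^2F_4(q)$ have orders $\sim q^8$, $q^{14}$, $q^{28}$, and $q^{26}$. Theorem \ref{thm:families} gives $\beta(S)\gg|S|^{-\delta}$ with $\delta=1/8$, $1/7$, $1/7$, and $2/13$ respectively. Each of these is at most $2/13$.

For the other groups, by Theorem \ref{thm:ked} it is enough to show that $m(S)\ll|S|^{4/13}$. This is clear for the alternating group of degree $k$, which has a subgroup of index $k$. Each remaining group is of Lie type and satisfies
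\[|S|\gg q^{r}/r,\qquad m(S)\ll q^{k},\]
with $r$ and $k$ as in the table below. The first estimate follows from the order formulas \cite[Section 5.1]{KL}. The second follows from the index of the parabolic subgroup named in the table \cite[Chapters 3 and 4]{Wil}.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c|l}
S & r & k & \text{parabolic subgroup}\\ \hline
\PSL_d(q),\ d\ge3 & d^2-1 & d-1 & \text{fixing a point}\\
\PSU_4(q) & 15 & 4 & \text{fixing an isotropic line}\\
\PSU_d(q),\ d\ge5 & d^2-1 & 2d-3 & \text{fixing an isotropic point}\\
\PSp_d(q),\ d\ge4 & d(d+1)/2 & d-1 & \text{fixing a point}\\
\mathrm P\Omega^{\epsilon}_d(q),\ d\ge7 & d(d-1)/2 & d-2 & \text{fixing a singular point}\\
F_4(q) & 52 & 15 & \text{of type } B_3\\
E_6(q) & 78 & 16 & \text{of type } D_5\\
{}^2E_6(q) & 78 & 21 & \text{of type } {}^2A_5\\
E_7(q) & 133 & 27 & \text{of type } E_6\\
E_8(q) & 248 & 57 & \text{of type } E_7
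\end{array}
\]
In every row $k/r\le3/10$, with equality for $\PSp_4(q)$. Since $q\ge2$, we have $r\ll q^{r/40}$, and hence $|S|\gg q^{39r/40}$. It follows that
\[m(S)\ll q^{3r/10}\ll|S|^{\frac3{10}\cdot\frac{40}{39}}=|S|^{4/13}.\qedhere\]
\end{proof}

Recall that a group is \emph{quasisimple} if it is perfect and its quotient by its centre is simple. For all other groups, Kedlaya's results already give what we need.

\begin{lemma}\label{lem:quasi}
Let $G$ be a finite group of order $n>1$ which is not quasisimple. Then
\[\beta(G)\gg n^{-3/20}.\]
\end{lemma}

\begin{proof}
Let $N$ be a maximal normal subgroup of $G$, and let $S=G/N$. If $S$ is cyclic, then $\beta(G)\ge1/4$ by \eqref{quot} and Lemma \ref{lem:third}. So we may assume that $S$ is nonabelian. Put $m=m(S)$.

{\bf Case 1:} Assume that $|N|\ge m$. By \eqref{37}, we have $n\ge m|S|\gg m^{10/3}$. Then \eqref{quot} and Theorem \ref{thm:ked} give
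\[\beta(G)\gg m^{-1/2}\gg n^{-3/20}.\]

{\bf Case 2:} Assume that $|N|<m$. Let $H$ be a subgroup of $G$ which is minimal subject to $HN=G$. Since $S$ is perfect, the commutator subgroup of $H$ also maps onto $S$, and so $H$ is perfect.

For $x\in N$, the centralizer $C_H(x)$ has index at most $|N|<m$ in $H$. Its image in $S$ has index less than $m$, and is therefore all of $S$. By minimality, $C_H(x)=H$. Thus $H$ centralizes $N$, and so $H$ is normal in $G=HN$.

If $H=G$, then $G$ is perfect and $N$ is its centre, so $G$ is quasisimple. This has been excluded. Hence $G/H$ is a nontrivial group, of order at most $|N|<m\ll n^{3/7}$. Applying \eqref{quot} and \eqref{1114} to this quotient, we obtain
\[\beta(G)\gg|G/H|^{-3/14}\gg n^{-9/98}\ge n^{-3/20}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with (2), which says that $\beta(G)\gg n^{-2/13}$. Since $3/20<2/13$, Lemma \ref{lem:quasi} allows us to assume that $G$ is quasisimple. Let $S$ be the quotient of $G$ by its centre.

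Apart from finitely many $q$, the Schur multiplier of $\PSL_2(q)$ has order $\gcd(2,q-1)$, and those of ${}^2B_2(q)$ and ${}^2G_2(q)$ are trivial \cite[Theorem 5.1.4]{KL}. So if $S$ belongs to one of these three families, then $G$ is $\PSL_2(q)$, $\SL_2(q)$, ${}^2B_2(q)$, ${}^2G_2(q)$, or one of finitely many other groups. The four families are excluded by hypothesis, and the other groups may be ignored. For any other $S$, Lemma \ref{lem:simple} and \eqref{quot} give
\[\beta(G)\ge\beta(S)\gg|S|^{-2/13}\ge n^{-2/13}.\]
This proves (2).

Since $11/13>5/6$, it remains to prove (1) for $\PSL_2(q)$ and $\SL_2(q)$. These groups have order $n\sim q^3$ and act transitively on the $q+1$ points of the projective line. Theorem \ref{thm:ked} gives $\beta(G)\gg q^{-1/2}\gg n^{-1/6}$, as required.
\end{proof}

\end{document}
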